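# Likelihood inference for the Ornstein–Uhlenbeck model on ultrametric trees of arbitrary shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a finite-sample likelihood theory for Ornstein–Uhlenbeck regression on a phylogeny, with all parameters unknown and no assumption on the topology. An explicit index of the tree, computable in linear time, determines the best possible accuracy for the selection strength. Maximum likelihood and restricted maximum likelihood attain this accuracy. We prove Berry–Esseen bounds of optimal order, a Wilks theorem, and the validity of the usual confidence intervals for regression coefficients. The results cover all trees of bounded height, as well as Yule trees. They also give a necessary and sufficient condition for microergodicity in the setting of Ho and Ané. The main tool is a comparison inequality for tree covariance operators with an absolute constant.

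## 1. Introduction

Let $\mathbb T$ be a known rooted ultrametric tree with $n$ tips. Time is measured as age, so tips have age 0. We resolve polytomies by edges of length zero. There are then $n-1$ binary internal nodes, with ages $t_j>0$. A stem continues the root up to an age $T\in[\max_j t_j,\infty]$. Write $t(i,k)$ for the age of the most recent common ancestor of tips $i$ and $k$.

The Ornstein–Uhlenbeck (OU) model of comparative biology [9] is
$$Y\sim N(X\beta,\sigma^2V_\alpha),\qquad V_\alpha(i,k)=\int_{t(i,k)}^T e^{-2\alpha s}\,ds .$$
Here $X$ is any known $n\times p$ matrix of rank $p<n$ whose column space contains $\mathbf 1$. Put $m=n-p$.

Finite $T$ corresponds to a fixed ancestral value. The case $T=\infty$, $\alpha>0$ corresponds to a stationary root, and then the intercept is the selective optimum. The value $\alpha=0$ gives Brownian motion, and $\alpha<0$ gives the early-burst model.

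### Previous results

* Bartoszek and Sagitov [3] proved that on the Yule tree the sample mean is asymptotically normal for $\alpha\ge1/2$. They derived confidence intervals for the optimum, assuming that $\alpha$ is known. Bartoszek and Erhardsson [2] supplied Kolmogorov rates, including $O(1/\log n)$ at $\alpha=1/2$, $O(n^{1-2\alpha})$ for $1/2<\alpha<3/4$, and $O(n^{-1/2})$ for $\alpha>3/4$.
* Ho and Ané [11] studied nested trees with bounded node ages. They proved that $\alpha$ is microergodic if $\sum_j(t_j-t)^2=\infty$ for every $t\ge0$, and showed that this condition is not necessary. They proved asymptotic normality of restricted maximum likelihood (REML) on symmetric trees with a fixed number of levels and fixed branch lengths.
* Ané, Ho and Roch [1] characterized consistency of the generalized least squares mean. They also built $\sqrt n$-consistent estimators of the covariance parameters from selected contrasts, assuming that two separated age bands each contain a positive fraction of the nodes.

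In practice the model is fitted by maximum likelihood (ML) or REML on an irregular tree, and simulations show that the usual approximations can be poor [5]. General theorems on Gaussian likelihoods, such as [12], assume spectral and nondegeneracy conditions. Here the information for $\alpha$ can grow arbitrarily slowly with $n$, and the two covariance scores can be asymptotically collinear. To my knowledge, even consistency of the ML estimator of $\alpha$ has not been proved on general trees or on Yule trees.

## 2. Results

Fix a compact interval $\Theta=[\alpha_-,\alpha_+]$ of positive length, and constants $L,M\ge1$. Put $\ell=2L$ and $N=\#\{j:t_j>\ell\}$. We assume:

**(A)** At least $(n-1)/L$ internal nodes have age at most $L$.

**(B)** One of the following holds.

* **(B1)** $\alpha_->0$. In this case put $H=\log(3+N)$.
* **(B2)** $T^4+\sum_{t_j>\ell}t_j^4\le M(1+N)$. In this case put $H=1+T$.

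For positive selection strengths, it therefore suffices that the *median node age* be bounded. This includes the bounded-age setting of [11] and the two-band setting of [1]. If $T$ is bounded, any $\Theta$ is allowed and $H=O(1)$.

Constants $c,C>0$, and those implicit in $O(\cdot)$, depend only on $\Theta,L,M,p$ unless stated otherwise. In particular they do not depend on $n$, the tree, or $X$.

### The index of a tree

Delete the nodes older than $\ell$, leaving a forest. Set $R_i=\Gamma_i=0$ at the tips. If node $j$ has children $i_1,i_2$, define for $r=1,2$
$$R_{jr}=R_{i_r}+t_j-t_{i_r},\qquad \Gamma_{jr}=\Gamma_{i_r}+\tfrac12(t_j^2-t_{i_r}^2),\qquad \pi_{jr}=\frac{R_{jr}}{R_{j1}+R_{j2}},$$
$$R_j=\frac{R_{j1}R_{j2}}{R_{j1}+R_{j2}},\qquad \Gamma_j=\pi_{j2}^2\Gamma_{j1}+\pi_{j1}^2\Gamma_{j2}.$$
Set $\rho_j=0$ at the roots of the forest. If the internal node $j$ is the $r$-th child of $k$, set
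$$\rho_j=\frac{R_j}{R_{kr}}\bigl(\pi_{kr}+(1-\pi_{kr})\rho_k\bigr)\in[0,1].\tag{1}$$
Let $\omega_{jr}=\pi_{jr}^2+2\rho_j\pi_{j1}\pi_{j2}$, and let $\bar t$ be the mean age of the internal nodes of the forest. Define
$$\mathcal J=\sum_{j:\,t_j\le\ell}\Bigl[\tfrac14(t_j-\bar t)^2+\sum_{r=1}^2\omega_{jr}\Bigl(\frac{\Gamma_{jr}}{R_{jr}}-\frac{t_j}2\Bigr)^2\Bigr],\qquad J=1+N+\mathcal J .$$
The first term of $\mathcal J$ is the dispersion of node ages that appears in [11]. The second term depends on the topology.

### The main theorem

Write $V=V_\alpha$, $\dot V=\partial_\alpha V_\alpha$, $S_\alpha=X^\top V^{-1}X$ and $P=V^{-1}-V^{-1}XS_\alpha^{-1}X^\top V^{-1}$. Define
$$I(\alpha)=\tfrac12\Bigl[\operatorname{tr}\bigl((P\dot V)^2\bigr)-\tfrac1m(\operatorname{tr}P\dot V)^2\Bigr],\qquad \tau(\alpha)=-\frac{\operatorname{tr}P\dot V}{2m},\qquad \Delta(\alpha)=\tfrac12\partial_\alpha\log\det S_\alpha .$$
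Thus $I$ is the REML Fisher information for $\alpha$ when $\sigma^2$ is unknown.

Let $(\hat\alpha,\hat\sigma^2)$ be the *global* ML or REML maximizer over $\Theta\times(0,\infty)$, taking the smallest $\hat\alpha$ in case of ties. Let $\hat\beta$ be the generalized least squares estimator at $\hat\alpha$.

**Theorem 1.** Assume (A) and (B). Let $\alpha\in\Theta$ be the true value and put $I=I(\alpha)$. In (d)–(f) assume $I>0$. The following hold for both ML and REML.

**(a) Information.** $cJ\le1+I\le CJ$, and $H^4\le CJ$.

**(b) Lower bound.** There is a second parameter point, with $|\alpha'-\alpha|=c/\sqrt J$, whose law is within total variation distance $1/2$ of the true law. Hence every estimator errs by at least $c/(2\sqrt J)$, with probability at least $1/4$, at one of the two points.

**(c) Optimal rate.** $\mathbb P(\sqrt J\,|\hat\alpha-\alpha|>x)\le Ce^{-cx}$ for all $x>0$.

**(d) Berry–Esseen bound.** Let $b=0$ for REML and $b=\Delta(\alpha)/\sqrt I$ for ML. Then $0\le b\le CH/\sqrt I$, and
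$$\bigl|\mathbb P(\sqrt I(\hat\alpha-\alpha)\le x)-\Phi(x-b)\bigr|\le \frac C{\sqrt I}\qquad\text{whenever }\alpha+\frac{x}{\sqrt I}\in[\alpha_-,\alpha_+).$$

**(e) Wilks theorem.** Let $LR$ be twice the difference between the profile log-likelihoods at $\hat\alpha$ and at $\alpha$. If $\alpha$ is interior, the law of $LR$ is within Kolmogorov distance $C'(H+\log(2+I))/\sqrt I$ of $\chi_1^2$. Here $C'$ also depends on the distance from $\alpha$ to $\partial\Theta$. If $\alpha=\alpha_-$, the same bound holds with $C'=C$ and limit law $\frac12\delta_0+\frac12\chi_1^2$.

**(f) Regression coefficients.** For every nonzero $\lambda\in\mathbb R^p$,
$$\sup_x\Bigl|\mathbb P\Bigl(\frac{\lambda^\top(\hat\beta-\beta)}{\hat\sigma\,(\lambda^\top S_{\hat\alpha}^{-1}\lambda)^{1/2}}\le x\Bigr)-\Phi(x)\Bigr|\le\frac{CH}{\sqrt I}.$$

By (a), all these error bounds tend to zero as $J\to\infty$. Part (d) identifies an upward shift $\Delta/I$ in the ML estimate of $\alpha$. Part (e) with $\alpha_-=0$ justifies the test of Brownian motion against OU. Part (f) holds even when $\hat\beta$ is inconsistent.

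**Corollary 2 (ML is consistent whenever any estimator is).** For any sequence of trees and designs satisfying (A) and (B) with fixed constants, the following are equivalent:

1. Some estimator of $\alpha$ is consistent at every parameter point.
2. $J\to\infty$.
3. The ML and REML estimators of $\alpha$ are consistent at every parameter point.

In that case $I(\hat\alpha)/I(\alpha)\to1$ in probability, and for interior $\alpha$,
$$\sqrt I(\hat\alpha-\alpha)\Rightarrow N(0,1),\qquad \frac{\log(\hat\sigma^2/\sigma^2)}{\sqrt{2/m+4\tau^2/I}}\Rightarrow N(0,1).$$

For nested trees, $\alpha$ is called *microergodic* if parameter points with different $\alpha$ always give mutually singular laws for the infinite sequence of tip values.

**Corollary 3 (microergodicity).** Consider the setting of [11]: nested trees $\mathbb T_n$ with all node ages at most $L$, and $X=\mathbf 1$, $T=\infty$, $\alpha\in(0,\infty)$. Then $\alpha$ is microergodic if and only if $\sup_n\mathcal J(\mathbb T_n)=\infty$.

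If the node ages accumulate only at 0, this is equivalent to $\sum_jt_j^2=\infty$. On Kingman's coalescent, $\alpha$ is almost surely not microergodic.

**Corollary 4 (Yule trees).** Let $\mathbb T$ be the rate-one Yule tree of [2, 3], with either its own stem or, if $\alpha_->0$, a stationary root. Let $\alpha$ be interior. Then:

* For REML, $\sqrt I(\hat\alpha-\alpha)$ is within Kolmogorov distance $O(n^{-1/2})$ of $N(0,1)$.
* For ML this distance is $O(n^{-1/2}\log n)$. This order is exact when $X=\mathbf 1$, the stem is finite and $0<\alpha<1/2$.
* The errors in (e) and (f) are $O(n^{-1/2}\log n)$. This also holds for $\alpha=\alpha_-$.

The constants here may depend on $\alpha$.

So if the tree is known and the root is stationary, the ordinary normal interval for the optimum is valid for every $\alpha>0$, with $\alpha$ unknown. This contrasts with the tree-free intervals of [3], which change form at $\alpha=1/2$.

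Section 7 shows that the order in (d) cannot be improved and that (A) cannot be dropped.

## 3. A comparison inequality on trees

### Flows and operators

We use the electrical description of tree covariances, as in [1]. Identify $a\in\mathbb R^n$ with its *flow*, the function $a(x)=\sum_{i\text{ below }x}a_i$ of the points $x$ on the edges. For functions on the tree put
$$\langle f,g\rangle_\alpha=\int_0^T\sum_{x:\ \mathrm{age}(x)=s}f(x)g(x)\,e^{-2\alpha s}ds,\qquad e_f(s)=\sum_{x:\ \mathrm{age}(x)=s}f(x)^2 ,$$
and let $|\cdot|_\alpha$ be the associated norm. Then $|a|_\alpha^2=a^\top V_\alpha a$.

For a subspace $E\subset\mathbb R^n$ and a function $h$ of age, let $A_E^\alpha[h]$ be multiplication by $h$ followed by orthogonal projection onto $E$. This is a self-adjoint operator on $E$. Write $\|\cdot\|$ for the Hilbert–Schmidt norm and define the seminorm
$$d_E^\alpha(h)=\min_{z\in\mathbb R}\|A_E^\alpha[h]-z\|.$$
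We write $s$ for the identity function and omit indices that are clear from context. We use three subspaces:

* $K=\{a:X^\top a=0\}$.
* $K_\infty=\{a:\sum a_i=0\}$. It contains $K$ with codimension $p-1$.
* $K_\ell$, the vectors summing to zero on each component of the forest of nodes of age at most $\ell$. There are $N+1$ components, counting isolated tips, so $K_\ell$ has codimension $N$ in $K_\infty$.

If the columns of $\Pi$ form a basis of $K$, the standard REML identities [10] state that
$$P=\Pi(\Pi^\top V\Pi)^{-1}\Pi^\top,\qquad \det(\Pi^\top V_\alpha\Pi)=\text{const}\cdot\det V_\alpha\,\det S_\alpha .\tag{2}$$
Differentiating the weight $e^{-2\alpha s}$ therefore gives
$$I=2d_K(s)^2,\qquad \tau=\tfrac1m\operatorname{tr}A_K[s],\qquad \Delta=\operatorname{tr}A_{\mathbb R^n}[s]-\operatorname{tr}A_K[s].\tag{3}$$

Call a function $\varphi\ge0$ *V-shaped* if it vanishes at some point, is nonincreasing to the left of that point, and is nondecreasing to its right.

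**Lemma 5.** Let $A'$ be the compression of a self-adjoint operator $A$ to a subspace of codimension $q$. For V-shaped $\varphi$,
$$\operatorname{tr}\varphi(A')\le\operatorname{tr}\varphi(A)\le\operatorname{tr}\varphi(A')+2q\max_{\operatorname{spec}A}\varphi .$$

*Proof.* Write $\varphi$ as the sum of its two monotone halves. Apply Cauchy interlacing, $\lambda_i(A)\ge\lambda_i(A')\ge\lambda_{i+q}(A)$, to each half. ∎

Let $U_t=U_t^\alpha$ be the probability measure on $[0,t]$ with density proportional to $e^{-2\alpha s}$, and let $U_t(h)=\int h\,dU_t$. The next lemma uses contrasts along disjoint paths, an idea from [11].

**Lemma 6.** For V-shaped $\varphi$,
$$\sum_{j:\,t_j\le\ell}\varphi(U_{t_j}(h))\le3\operatorname{tr}\varphi(A_{K_\ell}[h]).$$
The same holds with $\infty$ in place of $\ell$.

*Proof.* Draw the tree in the plane. Each node $j$ is the most recent common ancestor of exactly one pair of consecutive tips. Associate with $j$ the path joining this pair.

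If two such paths share an edge, one of the two nodes is an ancestor of the other. The path of a strict ancestor of $j$ can enter the clade of $j$ only if its pair straddles one of the two ends of that clade. So each path shares edges with the paths of at most two ancestors. Colouring greedily from the root splits the nodes into three classes, each with edge-disjoint paths.

The difference of the two coordinate vectors of a pair has flow $\pm1$ on its path and 0 elsewhere. On the span of these vectors for one class, the compression of $A[h]$ is therefore diagonal, with entries $U_{t_j}(h)$. Apply Lemma 5 to each class. ∎

**Theorem 7 (comparison inequality).** For any ultrametric tree, any $\ell>0$ and any real $\alpha$, let $g,h$ be Lipschitz functions on $[0,\ell]$ with $|h'|\le g'$ almost everywhere. Then
$$d^\alpha_{K_\ell}(h)\le7\,d^\alpha_{K_\ell}(g).$$
Moreover, $\mathcal J/15\le d_{K_\ell}^0(s)^2\le3\mathcal J$.

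*Proof.* **Step 1: a basis.** We use Felsenstein's independent contrasts [7]. Define functions on the tree recursively, starting with $v_i=0$ for tips. For a node $j$ of the forest, let $v_{jr}$ equal 1 on the edge to its child $i_r$, equal $v_{i_r}$ below that child, and vanish elsewhere. Put
$$R_{jr}=|v_{jr}|_\alpha^2,\qquad \pi_{jr}=\frac{R_{jr}}{R_{j1}+R_{j2}},\qquad v_j=\pi_{j2}v_{j1}+\pi_{j1}v_{j2},\qquad f_j=\frac{v_{j1}-v_{j2}}{\sqrt{R_{j1}+R_{j2}}}.$$
Then $R_j:=|v_j|_\alpha^2=\pi_{j2}R_{j1}=\pi_{j1}R_{j2}$, so $\langle v_j,f_j\rangle_\alpha=0$. For $\alpha=0$ these are the quantities of Section 2, and $\Gamma_{jr}=\langle v_{jr},sv_{jr}\rangle_0$.

If $k$ is a strict ancestor of $j$, then $f_k=\theta_{kj}v_j$ below $j$, for a scalar $\theta_{kj}$. If neither node is an ancestor of the other, $f_j$ and $f_k$ have disjoint supports. Hence the $f_j$ are orthonormal, and by counting dimensions they form a basis of $K_\ell$.

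Let $\rho_j=R_j\sum_k\theta_{kj}^2$. If $j$ is the $r$-th child of $k$, then $\theta_{kj}^2=\pi_{kr}/R_{kr}$, and $\theta_{k'j}=(1-\pi_{kr})\theta_{k'k}$ for strict ancestors $k'$ of $k$. Thus $\rho_j$ satisfies (1). Define $\omega_{jr}$ as in Section 2.

**Step 2: an exact formula.** Put
$$\nu_{jr}(h)=\langle v_{jr},hv_{jr}\rangle_\alpha/R_{jr},\qquad \delta_{jr}(h)=\nu_{jr}(h)-U_{t_j}(h).$$
For $k$ a strict ancestor of $j$, direct calculation gives
$$\langle f_j,hf_j\rangle_\alpha=U_{t_j}(h)+\pi_{j1}\delta_{j1}+\pi_{j2}\delta_{j2},\qquad \langle f_k,hf_j\rangle_\alpha=\frac{\theta_{kj}R_j(\delta_{j1}-\delta_{j2})}{\sqrt{R_{j1}+R_{j2}}}.$$
Let $D_h$ be the operator that is diagonal in this basis with entries $U_{t_j}(h)$. Since $R_j/(R_{j1}+R_{j2})=\pi_{j1}\pi_{j2}$,
$$\|A[h]-D_h\|^2=\sum_j\Bigl[(\pi_{j1}\delta_{j1}+\pi_{j2}\delta_{j2})^2+2\rho_j\pi_{j1}\pi_{j2}(\delta_{j1}-\delta_{j2})^2\Bigr].\tag{4}$$
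The $j$-th summand equals
$$\sum_r\omega_{jr}\delta_{jr}^2+2(1-2\rho_j)\pi_{j1}\pi_{j2}\delta_{j1}\delta_{j2}.$$
It is therefore at most $2\sum_r\omega_{jr}\delta_{jr}^2$. If both $\delta_{jr}$ are nonnegative, the cross term is at most $\frac12(\pi_{j1}\delta_{j1}+\pi_{j2}\delta_{j2})^2$, so it is at most half of the summand in absolute value. In that case $\sum_r\omega_{jr}\delta_{jr}^2$ is at most $3/2$ times the summand.

Define
$$\mathcal S(h)=\min_z\|D_h-z\|^2,\qquad \mathcal R(h)=\sum_{j,r}\omega_{jr}\delta_{jr}(h)^2.$$
For every $h$ we obtain
$$d(h)^2\le\bigl(\sqrt{\mathcal S(h)}+\sqrt{2\mathcal R(h)}\bigr)^2\le3(\mathcal S(h)+\mathcal R(h)).\tag{5}$$

**Step 3: monotonicity.** The function $v_{jr}$ is nonnegative, and its values add when lineages merge. All tips have age 0, so $e_{v_{jr}}$ is nondecreasing on $(0,t_j)$. Thus the probability measure $\nu_{jr}$ has a nondecreasing density with respect to $U_{t_j}$. Consequently $\delta_{jr}(g)\ge0$ for every nondecreasing $g$.

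For such $g$, let $z$ attain $d(g)$. Lemma 6 gives $\|D_g-z\|^2\le3d(g)^2$. Hence $\mathcal S(g)\le3d(g)^2$ and $\|A[g]-D_g\|\le(1+\sqrt3)d(g)$. By Step 2,
$$\mathcal S(g)+\mathcal R(g)\le\bigl(3+\tfrac32(1+\sqrt3)^2\bigr)d(g)^2\le15\,d(g)^2.\tag{6}$$

Now suppose $|h'|\le g'$. Both $g+h$ and $g-h$ are nondecreasing, so
$$|\delta_{jr}(h)|\le\delta_{jr}(g),\qquad |U_t(h)-U_{t'}(h)|\le|U_t(g)-U_{t'}(g)|.$$
The first inequality gives $\mathcal R(h)\le\mathcal R(g)$. The second gives $\mathcal S(h)\le\mathcal S(g)$, because $\mathcal S$ is a fixed multiple of the sum of squared pairwise differences of the diagonal entries. By (5) and (6), $d(h)^2\le45\,d(g)^2$.

Finally, $\mathcal S(s)+\mathcal R(s)=\mathcal J$ when $\alpha=0$, so (5) and (6) also give the second assertion. ∎

Return to $\ell=2L$. We claim that
$$c\mathcal J\le d_{K_\ell}^\alpha(s)^2\le C\mathcal J\qquad(\alpha\in\Theta).\tag{7}$$
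Let $\alpha,\alpha'\in\Theta\cup\{0\}$ and $q(s)=e^{-2(\alpha'-\alpha)s}$. Choose $z\in[0,\ell]$ with $\operatorname{tr}A^\alpha[(s-z)q]=0$. The operators $A^{\alpha'}[s-z]$ and $A^\alpha[(s-z)q]$ represent the same bilinear form on $K_\ell$, in inner products that are equivalent up to constants. Therefore
$$d^{\alpha'}(s)\le\|A^{\alpha'}[s-z]\|\le C\|A^\alpha[(s-z)q]\|=C\,d^\alpha((s-z)q)\le C\,d^\alpha(s),$$
where the last step is Theorem 7. Taking $\alpha=0$ and then $\alpha'=0$ proves (7).

## 4. Estimates for the whole tree

Let $\psi(x)=\frac13\min(x^2,1)$. This function is even, Lipschitz and V-shaped, and $e^x-1\ge x+\psi(x)$ for all real $x$.

**Proposition 8.** Assume (A) and (B). Then $H^4\le CJ$ and $J\le Cm$. Uniformly for $\alpha,\alpha+u\in\Theta$:

1. $\|A_{\mathbb R^n}[s^k]\|_{\rm op}\le CH^k$ for $k=1,2$. Consequently $e^{-CH|u|}V_\alpha\le V_{\alpha+u}\le e^{CH|u|}V_\alpha$.
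2. $\operatorname{tr}A_K[s^4\mathbf 1_{s>\ell+1}]\le CJ$.
3. $d_K(s)+d_K(s^2)\le C\sqrt J$ and $d_K(s^3)\le CH\sqrt J$.
4. $\min_z\operatorname{tr}\psi\bigl(\log A_K^\alpha[e^{-2us}]-z\bigr)\ge(cJ-C\sqrt J)u^2$.

*Proof.* Assumption (B) gives $H^4\le C(1+N)$. Each summand of $\mathcal J$ is bounded and $n\le(p+1)m$, so $J\le Cm$.

*Parts 1 and 2 under (B1).* Let $x$ be a point of age $s>\ell+1$, with $N_x$ components of the forest below it. For $s'\in(\ell,\ell+1)$, the value $a(x)$ is a sum of at most $N_x$ values of $a$ at age $s'$. Thus $a(x)^2\le N_xe_a(s')$. Integrating over $s'$ gives $a(x)^2\le CN_x|a|_\alpha^2$.

It follows that $\sum_ia^{(i)}(x)^2\le CN_x$ for any orthonormal basis $(a^{(i)})$ of $\mathbb R^n$. The $N_x$ sum to $N+1$ at each age. Hence, for $s_0\ge\ell+1$,
$$\operatorname{tr}A_{\mathbb R^n}[s^k\mathbf 1_{s>s_0}]\le C(N+1)\int_{s_0}^\infty s^ke^{-2\alpha_-s}ds .$$
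Taking $s_0=CH$ proves the operator bound. Taking $s_0=\ell+1$ proves
$$\operatorname{tr}A_{K_\infty}[s^4\mathbf 1_{s>\ell+1}]\le CJ,\qquad \operatorname{tr}A_{K_\infty}[s^6\mathbf 1_{s>\ell+1}]\le CH^2J,\tag{8}$$
and hence part 2.

*Parts 1 and 2 under (B2).* The operator norm is at most $T^k$. In the contrast basis of $K_\infty$, each $f_j$ is supported on ages at most $t_j$. So $\operatorname{tr}A_{K_\infty}[s^k\mathbf 1_{s>\ell+1}]\le\sum_{t_j>\ell}t_j^k$, which gives (8).

In both cases $|\partial_\alpha\log(a^\top V_\alpha a)|\le2\|A[s]\|_{\rm op}$, which gives the comparison of $V_{\alpha+u}$ with $V_\alpha$.

*Part 3.* By Lemma 5 it suffices to work on $K_\infty$. Write $s^k=h_1+h_2$ with $h_1=\min(s,\ell+1)^k$. Since $h_1$ is bounded, Lemma 5, Theorem 7 and (7) give
$$d_{K_\infty}(h_1)^2\le d_{K_\ell}(h_1)^2+CN\le CJ.$$
Also $\|A[h_2]\|^2\le\operatorname{tr}A[h_2^2]$, because projection decreases norms. Now use (8).

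*Part 4.* Let $\Omega_E$ denote the left side with $E$ in place of $K$. A minimizing $z$ can be chosen between the extreme eigenvalues of $\log A_E[e^{-2us}]$.

On $K_\ell$ the eigenvalues of $A[e^{-2us}]$ lie in $[c,C]$. Lemma 5, Theorem 7 and (7) therefore give
$$\Omega_{K_\infty}\ge\Omega_{K_\ell}\ge c\,d_{K_\ell}(e^{-2us})^2\ge cu^2d_{K_\ell}(s)^2\ge cu^2\mathcal J .$$

Next put
$$y(t)=\log U_t^\alpha(e^{-2us})=-2\int_0^uU_t^{\alpha+v}(s)\,dv .$$
The mean $U_t^{\alpha}(s)$ is continuous in $\alpha$ and strictly increasing in $t$. So $y$ is monotone and $|y(\ell)-y(L)|\ge c|u|$. Any real $z$ is thus at distance at least $c|u|/2$ either from all $y(t_j)$ with $t_j\le L$, or from all $y(t_j)$ with $t_j>\ell$. By (A), each group contains at least $N/L$ nodes. Lemma 6 gives $\Omega_{K_\infty}\ge cu^2N$.

Finally, Lemma 5 and part 1 give $\Omega_K\ge\Omega_{K_\infty}-CH^2u^2$. Since $H^2\le C\sqrt J$, part 4 follows. ∎

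## 5. Proof of Theorem 1

### 5.1 The profile likelihood

Choose $\Pi$ in (2) with $\Pi^\top V_\alpha\Pi=\mathrm{Id}$. Then $Z=\Pi^\top Y/\sigma$ is standard normal in $\mathbb R^m$. For $u\in\Theta-\alpha$ define
$$B_u=\kappa_u\Pi^\top V_{\alpha+u}\Pi,\qquad W_u=B_u^{-1},\qquad Q(u)=Z^\top W_uZ,$$
where $\kappa_u>0$ is chosen so that $\det B_u=1$. Then $(\log\kappa_u)'=2\tau(\alpha+u)$.

By (2), $\hat u=\hat\alpha-\alpha$ minimizes
$$F(u)=n_*\log\frac{Q(u)}{Q(0)}-2\gamma(u),$$
and
$$LR=-F(\hat u),\qquad \hat\sigma^2/\sigma^2=\kappa_{\hat u}Q(\hat u)/n_*.\tag{9}$$
For REML, $n_*=m$ and $\gamma=0$. For ML, $n_*=n$, $\gamma(0)=0$ and $\gamma'(u)=(\Delta-p\tau)(\alpha+u)$.

For a symmetric matrix $D$ write $\xi(D)=Z^\top DZ-\operatorname{tr}D$. We use the standard Gaussian bound $\|\xi(D)\|_{L^q}\le Cq\|D\|$ for $q\ge1$. Together with Minkowski's and Markov's inequalities it gives
$$\mathbb P\bigl(|\xi(D)|>y\|D\|\bigr)\le Ce^{-cy},\qquad \mathbb P\Bigl(\int|\xi(D_v)|\,dv>y\int\|D_v\|\,dv\Bigr)\le Ce^{-cy}\tag{10}$$
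for deterministic matrices $D$ and $D_v$.

### 5.2 Derivative bounds

Let $G_k=G_k(u)=B_u^{-1/2}B_u^{(k)}B_u^{-1/2}$. These matrices represent $A_K^{\alpha+u}[q_k]$ in an orthonormal basis, where
$$q_1=-2(s-\tau),\qquad q_2=4(s-\tau)^2+2\tau',\qquad q_3=-8(s-\tau)^3-12\tau'(s-\tau)+2\tau''.$$
Differentiating $\log\det B_u=0$ gives
$$\operatorname{tr}G_1=0,\qquad \operatorname{tr}G_2=\operatorname{tr}G_1^2=2I(\alpha+u),\qquad \operatorname{tr}G_3=3\operatorname{tr}G_1G_2-2\operatorname{tr}G_1^3.\tag{11}$$

Proposition 8 gives $I\le CJ$ and $0\le\tau\le\ell+1+CJ/m\le C$ throughout $\Theta$. Moreover,
$$\operatorname{tr}A_K[(s-\tau)^2]\le\operatorname{tr}A_K[s^2]\le(\ell+1)m\tau+CJ .$$
The middle identity in (11) now yields
$$|\tau'|\le C(\tau+J/m)\le C.\tag{12}$$

We claim that
$$\|G_1\|+\|G_1^2\|+\|G_2\|\le C\sqrt J,\qquad \|G_1\|_{\rm op}\le CH,\qquad \|G_3\|\le CH\sqrt J.\tag{13}$$
The two bounds on $G_1$ follow from Proposition 8.

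For $G_1^2$, let $a$ be a unit eigenvector of $A_K[s]$ with eigenvalue $\mu$. Then $\mu$ is the mean of the probability density $e_a(s)e^{-2(\alpha+u)s}$. Jensen's inequality and Proposition 8(2) give $\sum_\mu(\mu-\ell-1)_+^4\le CJ$. Now sum the inequality
$$(\mu-\tau)^4\le C(\mu-\tau)^2+C(\mu-\ell-1)_+^4 .$$

For $G_2$, and then $G_3$, use $\|G_k\|\le d_K(q_k)+|\operatorname{tr}G_k|/\sqrt m$. By (12) the nonconstant coefficients of $q_k$ are bounded, so Proposition 8(3) controls the first term. By (11) and Cauchy–Schwarz, $|\operatorname{tr}G_k|\le CJ$. Since $J\le Cm$, this proves (13).

By (3), $0\le\Delta\le p\|A_{\mathbb R^n}[s]\|_{\rm op}\le CH$. Differentiating $S_\alpha$ twice and using Proposition 8(1) gives $\pm\partial_\alpha^kS_\alpha\le CH^kS_\alpha$ for $k=1,2$. Hence $|\Delta'|\le CH^2$, and
$$|\gamma'|\le CH,\qquad|\gamma''|\le CH^2.\tag{14}$$

### 5.3 Parts (a) and (b)

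Let $\Lambda_u=\log W_u$, which has trace zero. By Proposition 8(4), once $J$ exceeds a suitable constant,
$$\operatorname{tr}\psi(\Lambda_u)\ge cJu^2\qquad(u\in\Theta-\alpha).\tag{15}$$
As $u\to0$, the left side divided by $u^2$ tends to $\|G_1(0)\|^2/3=2I/3$. Thus $I\ge cJ$ for large $J$. Together with the bounds already obtained, this proves (a).

Consider the curve of laws $u\mapsto N(X\beta,\sigma^2\kappa_uV_{\alpha+u})$. By Lemma 5, its Fisher information is
$$2\|A_{\mathbb R^n}^{\alpha+u}[s]-\tau\|^2\le I(\alpha+u)+CH^2\le CJ.$$
Total variation distance is at most half the integral of the square root of the Fisher information. Therefore
$$d_{\rm TV}\bigl(N(X\beta,\sigma^2V_\alpha),\,N(X\beta,\sigma^2\kappa_uV_{\alpha+u})\bigr)\le C\sqrt J\,|u|.\tag{16}$$
This proves (b).

Parts (c)–(f) are trivial for bounded $J$, after enlarging the constants. For the rest of this section $J$ is sufficiently large, so that $I\asymp J$.

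### 5.4 Part (c)

The profile likelihood need not be concave, and $W_u$ can have very large eigenvalues. We replace $W_u$ by a better-behaved lower bound. Put $\Psi_u=\Lambda_u+\psi(\Lambda_u)$. Then $W_u-\mathrm{Id}\ge\Psi_u$, so (15) gives
$$Q(u)-Q(0)\ge cJu^2+\xi(\Psi_u).\tag{17}$$

In an eigenbasis of $B_u$ with eigenvalues $\mu_i$, the derivative of $\log B_u$ has entries
$$(B_u')_{ik}\,\frac{\log\mu_i-\log\mu_k}{\mu_i-\mu_k},$$
with the quotient read as $1/\mu_i$ when $\mu_i=\mu_k$. The quotient is at most $(\mu_i\mu_k)^{-1/2}$. Hence $\|\Lambda_u'\|\le\|G_1\|\le C\sqrt J$. (This is the exponential metric increasing property; see [4, Chapter 6].)

A Lipschitz scalar function acts on symmetric matrices as a Lipschitz map in Hilbert–Schmidt norm, with the same constant. So $u\mapsto\Psi_u$ is Lipschitz, with $\Psi_0=0$ and $\|\Psi_u'\|\le C\sqrt J$ almost everywhere.

Suppose $Q(0)\le2m$. Then $F(\hat u)\le0$ and (14) imply $Q(\hat u)-Q(0)\le CH|\hat u|$. Suppose also that $y<\sqrt J|\hat u|\le2y$ for some $y\ge1$. Since $H/\sqrt J\le CJ^{-1/4}$ is small, (17) forces
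$$\int_{|v|\le2y/\sqrt J}|\xi(\Psi_v')|\,dv\ge|\xi(\Psi_{\hat u})|\ge cy^2,$$
where the integral is restricted to $\Theta-\alpha$. The corresponding integral of $\|\Psi_v'\|$ is at most $Cy$. By (10), this event has probability at most $Ce^{-cy}$.

For $x\ge1$, sum over $y=2^kx$, $k\ge0$, and add $\mathbb P(Q(0)>2m)\le e^{-cm}$. The event in (c) is empty unless $x\le C\sqrt J\le Cm$, so the last term is absorbed. This proves (c).

### 5.5 Local convexity

Put $\varepsilon=(\log J)/\sqrt J$ and $\mathcal U=\{u\in\Theta-\alpha:|u|\le C_1\varepsilon\}$. By (c), we can choose $C_1$ so that $\mathbb P(\hat u\notin\mathcal U)\le C/J$.

On $\mathcal U$ we have $H|u|\le1$, so $\|W_u\|_{\rm op}\le C$. Also $W_u^{(k)}=W_u^{1/2}P_kW_u^{1/2}$, where
$$P_1=-G_1,\qquad P_2=2G_1^2-G_2,\qquad P_3=-6G_1^3+3G_1G_2+3G_2G_1-G_3 .$$
By (11) and (13), on $\mathcal U$,
$$\|W_u'\|+\|W_u''\|\le C\sqrt J,\qquad\|W_u'''\|\le CH\sqrt J,$$
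$$|\operatorname{tr}W_u'''|\le|\operatorname{tr}P_3|+\|W_u-\mathrm{Id}\|\,\|P_3\|\le CJ+CHJ|u|\le CJ .$$
Since $\operatorname{tr}W_0'=0$ and $\operatorname{tr}W_0''=2I$, we obtain
$$\operatorname{tr}W_u''=2I+O(J|u|),\qquad \operatorname{tr}W_u'=2Iu+O(Ju^2),\qquad \operatorname{tr}W_u=m+O(Ju^2).\tag{18}$$

Apply (10), with $y=C\log J$, to $\xi(\mathrm{Id})$, $\xi(W_0')$, $\xi(W_0'')$ and $\int_{\mathcal U}|\xi(W_v''')|\,dv$. This gives an event $\mathcal G$, determined by $Z$ and of probability at least $1-C/J$, on which $\hat u\in\mathcal U$ and, for all $u\in\mathcal U$,
$$\begin{aligned}|Q(0)-m|&\le C\sqrt m\log J,& |Q''(u)-2I|&\le C\sqrt J\log J,\\ |Q'(u)|&\le C\sqrt J\log J,& |Q(u)-Q(0)|&\le C\log^2J.\end{aligned}\tag{19}$$
Using (14) and $J\le Cm$, we conclude that on $\mathcal G$,
$$F''=n_*\frac{Q''}Q-n_*\Bigl(\frac{Q'}Q\Bigr)^2-2\gamma''=2I\,(1+O(\varepsilon))\quad\text{throughout }\mathcal U.\tag{20}$$

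### 5.6 Parts (d) and (e)

We reduce the distribution of the estimator to the sign of the score, as in the classical treatment of minimum contrast estimators [13]. The bound on $b$ was proved before (14).

Let $u=x/\sqrt I$ with $\alpha+u\in[\alpha_-,\alpha_+)$. If $u\notin\mathcal U$, both probabilities in (d) are within $C/J$ of $\mathbf 1_{x>0}$.

If $u\in\mathcal U$, strict convexity shows that, on $\mathcal G$,
$$\hat u\le u\iff F'(u)\ge0\iff Z^\top\Sigma_uZ\ge0,\qquad \Sigma_u=W_u'-\frac{2\gamma'(u)}{n_*}W_u .$$
The matrix $\Sigma_u$ is deterministic. By (14), $\gamma'(u)=b\sqrt I+O(1+|x|)$. With (18) and the bound on $W_u''$, this gives
$$\operatorname{tr}\Sigma_u=2\sqrt I(x-b)+O(1+x^2),\qquad\|\Sigma_u+G_1(0)\|\le C(1+|x|).$$
The standard deviation of $Z^\top\Sigma_uZ$ is therefore $\sqrt2\|\Sigma_u\|=2\sqrt I+O(1+|x|)$.

We have $\operatorname{tr}|G_1|^3\le\|G_1\|\,\|G_1^2\|\le CJ$ and $|x|\le C\log J$. The triangle inequality for the Schatten 3-norm then gives $\operatorname{tr}|\Sigma_u|^3\le CJ$.

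After diagonalization, $Z^\top\Sigma_uZ$ is a sum of independent multiples of $\chi_1^2$ variables, with Lyapunov ratio $O(J^{-1/2})$. The classical Berry–Esseen theorem gives
$$\mathbb P(Z^\top\Sigma_uZ\ge0)=\Phi\Bigl(x-b+O\Bigl(\frac{1+x^2}{\sqrt J}\Bigr)\Bigr)+O(J^{-1/2}).$$
Both $b$ and the error inside $\Phi$ are at most 1 in absolute value. In the mean value theorem, the Gaussian density therefore absorbs the factor $1+x^2$. This proves (d).

In the cases covered by (e), for large $J$ and on $\mathcal G$, either $F'(\hat u)=0$ or $\hat u=0$. In both cases (9) and (20) give
$$LR=I\hat u^2(1+O(\varepsilon)).$$
Part (e) now follows from (d), the bound on $b$, and the elementary inequality
$$|\Phi(wx-\eta)-\Phi(x)|\le|\eta|+|\log w|\qquad(w>0).\tag{21}$$

### 5.7 Part (f)

We show that the statistic is a mixture of normals, the structure exploited in [2].

Let $a_u$ minimize $|a|_{\alpha+u}$ subject to $X^\top a=\lambda$, and put $r_u=|a_u|_{\alpha+u}$. Then $\lambda^\top\hat\beta=a_{\hat u}^\top Y$ and $r_u^2=\lambda^\top S_{\alpha+u}^{-1}\lambda$. The statistic in (f) equals $(\zeta+\eta)/w$, where
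$$\zeta=\frac{a_0^\top Y-\lambda^\top\beta}{\sigma r_0},\qquad \eta=\frac{(a_{\hat u}-a_0)^\top Y}{\sigma r_0},\qquad w=\frac{\hat\sigma r_{\hat u}}{\sigma r_0}.$$
The vector $a_u$ is orthogonal to $K$ for $\langle\cdot,\cdot\rangle_{\alpha+u}$, and $a_u-a_0\in K$. So $\zeta$ is standard normal and independent of $Z$, while $\eta$ and $w$ are functions of $Z$. Conditioning on $Z$ and using (21), the Kolmogorov distance is at most
$$C/J+\mathbb E\bigl[(|\eta|+|\log w|)\mathbf 1_{\mathcal G}\bigr].$$

Proposition 8(1) gives $|\log(r_u/r_0)|\le CH|u|$. With (9), (19) and (c), we get
$$\mathbb E[|\log w|\mathbf 1_{\mathcal G}]\le CH\,\mathbb E|\hat u|+\frac{C\,\mathbb E|Q(0)-m|+C\log^2J}m\le\frac{CH}{\sqrt J}.$$

Differentiating the orthogonality relation shows that $a_u'\in K$ satisfies $\langle a,a_u'\rangle_{\alpha+u}=2\langle a,sa_u\rangle_{\alpha+u}$ for all $a\in K$. Hence $|a_u'|_\alpha\le CHr_0$ on $\mathcal U$. The variable $(a_u')^\top Y/(\sigma r_0)$ is thus centred normal with standard deviation at most $CH$. Write $\eta$ as the integral of this variable from $0$ to $\hat u$. Cauchy–Schwarz and (c) give
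$$\mathbb E[|\eta|\mathbf 1_{\mathcal G}]\le CH\int_{\mathcal U}\mathbb P(|\hat u|\ge|u|)^{1/2}du\le\frac{CH}{\sqrt J}.$$
This completes the proof of Theorem 1. ∎

## 6. Proofs of the corollaries

**Proof of Corollary 2.** Theorem 1(c) gives $2\Rightarrow3$, and $3\Rightarrow1$ is trivial.

Suppose statement 1 holds but $J$ is bounded along a subsequence. Fix $\alpha$, $\beta$ and a small $u\ne0$ such that (16) is at most $1/2$ along this subsequence. Let $p_k(\alpha',v)$ be the probability, under $(\alpha',\sigma^2=e^v)$, that the $k$-th estimator is closer to $\alpha+u$ than to $\alpha$. Consistency gives $p_k(\alpha,v)\to0$ and $p_k(\alpha+u,v)\to1$ for every $v$. On the other hand,
$$p_k(\alpha+u,v+\log\kappa_u)-p_k(\alpha,v)\le\tfrac12 .$$
The shift $\log\kappa_u$ depends on $k$, but it is bounded because $\tau\le C$. Integrate over $v\in[0,1]$. Dominated convergence on a fixed bounded interval gives $1\le1/2$, a contradiction.

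Now let $J\to\infty$. The limit for $\hat\alpha$ follows from Theorem 1(d). Also $I'=\operatorname{tr}G_1G_2-\operatorname{tr}G_1^3=O(J)$, so $I(\hat\alpha)/I(\alpha)\to1$ in probability.

For interior $\alpha$, (14) and (20) give $\hat u=\xi(G_1(0))/(2I)+o_P(I^{-1/2})$. By (12) and Gronwall's inequality, $\log\kappa_{\hat u}=2\tau\hat u+O((\tau+J/m)\hat u^2)$. Thus (9) and (19) give
$$\log\frac{\hat\sigma^2}{\sigma^2}=\xi\Bigl(\frac{\tau G_1(0)}I+\frac{\mathrm{Id}}m\Bigr)+o_P\Bigl(\frac\tau{\sqrt I}+\frac1{\sqrt m}\Bigr).$$
The main term has variance $4\tau^2/I+2/m$. The operator norm of its matrix is at most $C\tau H/I+1/m$, which is negligible compared with its standard deviation. Lyapunov's theorem applies. ∎

**Proof of Corollary 3.** Fix $\alpha\ne\alpha'$ and an interval $\Theta\subset(0,\infty)$ containing both. Here $N=0$ and $K=K_\ell=K_\infty$.

If $\mathcal J(\mathbb T_n)$ is unbounded, REML is consistent along a subsequence. So the infinite laws are mutually singular.

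Suppose $\mathcal J(\mathbb T_n)$ is bounded, and allow constants to depend on the bound. Put $h(s)=e^{-2(\alpha'-\alpha)s}$. Theorem 7 and (7) give numbers $z_n\in[c,C]$ with $\|A_K^\alpha[h]-z_n\|\le C$ on $\mathbb T_n$. By compression, the same bound with $z_n$ holds on $\mathbb T_k$ for all $k\le n$. A subsequential limit $z$ of $(z_n)$ therefore works for every $\mathbb T_k$.

For $s>L$ we have $e_a(s)=(\sum a_i)^2$, so $cV_\alpha\le V_{\alpha'}\le CV_\alpha$ for all $n$. By Lemma 5,
$$\sup_n\|V_\alpha^{-1/2}V_{\alpha'}V_\alpha^{-1/2}-z\|<\infty .$$
Hence the laws with parameters $(\alpha,\sigma^2)$ and $(\alpha',\sigma^2/z)$ and a common mean have symmetrized Kullback–Leibler divergence bounded in $n$. By Hájek's criterion for Gaussian measures [8], this implies that the infinite laws are equivalent.

Since $0\le\Gamma_{jr}/R_{jr}\le t_j$ and $\omega_{j1}+\omega_{j2}\le3/2$, we have $\mathcal J\le\sum_jt_j^2$. So $\sum_jt_j^2<\infty$ rules out microergodicity. When the ages accumulate only at 0, the converse is the theorem of [11] quoted in Section 1.

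In Kingman's coalescent, the $k$-th oldest node has age $\sum_{i>k}E_i/\binom i2$, with independent standard exponentials $E_i$. Its second moment is $O(k^{-2})$, so $\sum_jt_j^2<\infty$ almost surely. ∎

**Proof of Corollary 4.** The Yule tree has $k$ lineages for an exponential time of rate $k$, independently for $k=1,\dots,n$. By Rényi's representation, the $n-1$ node ages and the age $T$ of the origin are the order statistics of $n$ independent standard exponentials.

By Chebyshev's inequality and a union bound, the following hold with probability $1-O(1/n)$:

* (A) holds with $L=2$, and $N\ge cn$.
* (B2) holds with an absolute constant $M$, and $T\le2\log n$.

For a stationary root, use (B1) instead of (B2). In both cases $J\asymp n$ and $H\le C\log n$. Applying Theorem 1 conditionally on the tree proves the upper bounds.

For the lower bound, let $a$ be the generalized least squares weights, so that $\sum a_i=1$. By (3), keeping only the contribution of the stem,
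$$\Delta=\frac{\langle a,sa\rangle_\alpha}{|a|_\alpha^2}\ge\frac{t_{\rm root}(T-t_{\rm root})e^{-2\alpha T}}{n^{-2}\mathbf 1^\top V_\alpha\mathbf 1}.$$
For $0<\alpha<1/2$, the sample mean has variance $O(n^{-2\alpha})$ by [3, Theorem 2.1(iii)]. So the denominator has expectation $O(n^{-2\alpha})$. Also $T-\log n$ is tight and $T-t_{\rm root}$ is standard exponential. Hence $\Delta\ge c\log n$ with probability at least $1/2$.

Since $b\ge0$ always, Theorem 1(d) at $x=0$ gives $\mathbb P(\hat\alpha\le\alpha)\le\frac12-cn^{-1/2}\log n$ for large $n$. ∎

## 7. Sharpness

**The order $I^{-1/2}$ in Theorem 1(d) is optimal.** Join $k$ three-tip stars of age 1 at a common root of age 2. Take $X=\mathbf 1$ and $\alpha$ interior. Then $I\asymp k$.

The traceless matrix $G_1$ is scalar on the within-star and between-star contrasts, which have dimensions $2k$ and $k-1$. For REML, Section 5.6 gives
$$\mathbb P(\hat\alpha\le\alpha)=\mathbb P\Bigl(\frac{\chi^2_{k-1}}{k-1}-\frac{\chi^2_{2k}}{2k}\ge0\Bigr)+O(1/k),$$
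with independent chi-square variables. The standardized third cumulant of this difference has exact order $k^{-1/2}$. By the one-term Edgeworth expansion [6, Chapter XVI], the probability differs from $1/2$ by exact order $k^{-1/2}$.

**Assumption (A) cannot be dropped.** Join $k=\lceil e^{4t}/t\rceil$ two-tip clades of age $t$ at a stationary root of age $3t$. Take $X=\mathbf 1$ and let $t\to\infty$.

On contrasts, the correlation matrix has eigenvalues $1-e^{-2\alpha t}$ and $1+e^{-2\alpha t}-2e^{-6\alpha t}$, with multiplicities $k$ and $k-1$. Hence $I(1)\sim4t\to\infty$.

However, for every $\alpha\ge1$, the squared Hilbert–Schmidt distance from the correlation matrix to the identity is at most $2ke^{-4t}+4k^2e^{-12t}$, which tends to 0. So all parameter points with $\alpha\ge1$, the same mean and the same $\sigma^2/(2\alpha)$ merge in total variation. No estimator of $\alpha$ is consistent, although the information at $\alpha=1$ diverges.
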